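\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{noname}[theorem]{\sc\hspace*{-1ex}}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ot}{\otimes}
\newcommand{\sq}{\mathbin{\square}_{\cC}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\ssum}{{\textstyle\sum}\,}

\begin{document}

\title[Coinvariants in Hochschild Homology]{Coinvariants in Hochschild Homology of Hopf-Galois Extensions: A Short Proof of the Makhlouf--\c{S}tefan Theorem}
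\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 16E40; Secondary 16T05}
\keywords{Hopf-Galois extensions, Hochschild homology, spectral sequences}

\begin{abstract}
Let $\cB\subseteq\cA$ be a faithfully flat $\cH$-Galois extension over a field $\K$. Write $\cR$ for the algebra of cocommutative elements of $\cH$ and $\cC$ for the coalgebra $\cH/[\cH,\cH]$. Under certain hypotheses on $\cH$, Makhlouf and \c{S}tefan associated to a Hopf bimodule $M$ and an injective left $\cC$-comodule $V$ a spectral sequence
\[
\Tor_p^{\cR}\big(\K,\HH_q(\cB,M\sq V)\big)\Longrightarrow \HH_{p+q}(\cA,M)\sq V.
\]
We give a short proof of their theorem. The algebra $\cR$ acts on $M\ot_{\cB}\cA$ by endomorphisms of Hopf bimodules, and the hypotheses on $\cH$ yield a resolution of $M$ by direct sums of copies of $M\ot_\cB\cA$. The spectral sequence comes from the Hochschild complex of this resolution. Flatness of $\cA$ as a left $\cB$-module is enough.
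\end{abstract}

\maketitle

\section*{Introduction}

Hopf-Galois extensions originate in the work of Chase and Sweedler \cite{CS} and of Kreimer and Takeuchi \cite{KT}. A basic problem about an $\cH$-Galois extension $\cB\subseteq\cA$ is to compute the Hochschild homology of $\cA$ from that of $\cB$. For a flat extension and an $\cA$-bimodule $M$, \c{S}tefan \cite{St} extended the Ulbrich-Miyashita action of $\cH$ to $\HH_\ast(\cB,M)$ and obtained a spectral sequence
\begin{equation}\label{ss1}
\Tor_p^{\cH}\big(\K,\HH_q(\cB,M)\big)\Longrightarrow\HH_{p+q}(\cA,M).
\end{equation}

If $M$ is a Hopf bimodule, then $\cC:=\cH/[\cH,\cH]$ coacts on $\HH_\ast(\cA,M)$, and one would like a version of \eqref{ss1} that sees this coaction. Such versions were found by Lorenz \cite{Lo} for strongly graded algebras and by \c{S}tefan for cocommutative Hopf algebras; see the introduction of \cite{MS} for the history. To go beyond the cocommutative case, Makhlouf and \c{S}tefan replaced $\cH$ by its subalgebra $\cR$ of cocommutative elements. They assume that the extension is faithfully flat and that
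\begin{equation}\label{hyp}
S^2=\Id,\qquad \cR^+\cH=\cH^+,\qquad \Tor_n^{\cR}(\K,\cH)=0\quad\text{for } n>0,
\end{equation}
where $S$ is the antipode and the superscript $+$ denotes the kernel of the counit. Their main result \cite[Theorem 2.23]{MS} provides, for every injective left $\cC$-comodule $V$, a spectral sequence
\begin{equation}\label{ss2}
\Tor_p^{\cR}\big(\K,\HH_q(\cB,M\sq V)\big)\Longrightarrow \HH_{p+q}(\cA,M)\sq V
\end{equation}
of modules over the intersection $\cZ_0$ of $\cB$ with the center of $\cA$.

The proof in \cite{MS}, the only one known to us, has several stages. The structure theorem for Hopf modules gives a projective generator of the category of Hopf bimodules. The actions are lifted from degree zero by the universal property of $\delta$-functors, and an anti-Yetter-Drinfeld relation is proved in all degrees. Two families of derived functors are then computed, and a variant of Grothendieck's spectral sequence is applied.

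In this paper we prove the theorem by working on the coefficients, before any homology is taken. The Galois map identifies $M\ot_\cB\cA$ with $\wM:=M\ot\cH$, and left multiplication on the factor $\cH$ makes $\cR$ act by endomorphisms of Hopf bimodules. If $F_\ast$ is a free resolution of $\K$ over $\cR$, the last two conditions in \eqref{hyp} say that $F_\ast\ot_\cR\wM$ is a resolution of $M$. Since $\HH_\ast(\cA,\wM)\cong\HH_\ast(\cB,M)$, the double complex $C_\ast(\cA,F_\ast\ot_\cR\wM)\sq V$ yields \eqref{ss2}. This is Theorem \ref{te:main}. None of the stages listed above is needed, and no result of \cite{MS} is used. From homological algebra we take only the computation of $\Tor$ by flat resolutions and the two spectral sequences of a double complex.

Let us indicate the sources of these ideas. The computation in Lemma \ref{le:action}~(2) appears in \cite[Lemma 2.21]{MS} for $\cA\ot\cH$, regarded as a $\cC$-comodule. There it serves to check acyclicity on the generator. Our point is that it holds for every $M$ and for the full Hopf bimodule structure, so that it can carry the whole proof. Lemma \ref{le:shapiro} is a standard change of rings argument, in the style of Shapiro's lemma. The overall pattern is that of the Cartan-Leray spectral sequence of a covering, which Cibils and Redondo \cite{CR} adapted to linear categories. Resolutions of the counit that respect the adjoint coaction, as $F_\ast\ot_\cR\cH$ does, were studied by Bichon \cite{Bi}. Other constructions of \eqref{ss1} or of its cohomological form are given by Barnes \cite{Ba} and, through double complexes, by Liu, Ren and Wang \cite{LRW} and by Liu, Nie, Zhou and Zhu \cite{LNZZ}. The last two papers put the $\cH$-action on complexes by means of the algebra $\cA\mathbin{\square}_\cH\cA^{op}$, which we do not need.

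In the last section we deduce from the theorem a single statement that contains the two isomorphism theorems \cite[Theorems 2.25 and 2.33]{MS}.

\section{Preliminaries}

This section fixes the notation and defines the structures that occur in \eqref{ss2}.

\begin{noname}
Let $\cH$ be a Hopf algebra over a field $\K$. We write $\Delta(h)=\sum h_{(1)}\ot h_{(2)}$, and $\rho(m)=\sum m_{\lr0}\ot m_{\lr1}$ for right coactions. Let $\cA$ be a right $\cH$-comodule algebra with subalgebra of coinvariants $\cB$. A \emph{Hopf bimodule} is an $\cA$-bimodule and right $\cH$-comodule $M$ such that
\[
\rho(ama')=\ssum a_{\lr0}m_{\lr0}a'_{\lr0}\ot a_{\lr1}m_{\lr1}a'_{\lr1}.
\]
The extension $\cB\subseteq\cA$ is \emph{$\cH$-Galois} if the left $\cA$-linear map
\[
\beta:\cA\ot_\cB\cA\to\cA\ot\cH,\qquad \beta(a\ot_\cB a')=\ssum aa'_{\lr0}\ot a'_{\lr1}
\]
is bijective. In this case we put $\sum\kappa^1(h)\ot_\cB\kappa^2(h):=\beta^{-1}(1\ot h)$.

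When $S$ is bijective, a Galois extension is faithfully flat on the left if and only if it is so on the right \cite[Theorem I]{Sc}. Hence the term \emph{faithfully flat} in \cite{MS} is unambiguous. We shall assume only that $\cA$ is a flat left $\cB$-module.
\end{noname}

\begin{noname}
The span $[\cH,\cH]$ of the commutators is a coideal. Let $\pi:\cH\to\cC$ be the projection onto the quotient coalgebra. Through $\pi$, every $\cH$-comodule is a $\cC$-comodule. Let $\cR$ be the subalgebra of all $r\in\cH$ with $\sum r_{(1)}\ot r_{(2)}=\sum r_{(2)}\ot r_{(1)}$. Applying $\Delta\ot\Id$ to this equality gives
\[
\ssum r_{(1)}\ot r_{(2)}\ot r_{(3)}=\ssum r_{(2)}\ot r_{(3)}\ot r_{(1)}.
\]
If $S^2=\Id$, then $\sum S(h_{(2)})h_{(1)}=S\big(\sum S(h_{(1)})h_{(2)}\big)=\varepsilon(h)1$ for all $h\in\cH$. Therefore, for $r\in\cR$,
\begin{equation}\label{ad}
\ssum r_{(2)}\ot S(r_{(1)})r_{(3)}=\ssum r_{(3)}\ot S(r_{(2)})r_{(1)}=r\ot1.
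\end{equation}
\end{noname}

\begin{noname}\label{nn:cotensor}
For a right $\cC$-comodule $X$ and a left $\cC$-comodule $V$, the cotensor product $X\sq V$ is the kernel of $\rho_X\ot\Id-\Id\ot\rho_V$ on $X\ot V$. The functor $(-)\sq V$ commutes with direct sums, and $X\sq\cC\cong X$. An injective $V$ is a direct summand of a direct sum of copies of $\cC$. In this case $(-)\sq V$ is exact, so it commutes with homology.
\end{noname}

\begin{noname}\label{nn:complex}
Let $M$ be a Hopf bimodule. The Hochschild complex $C_n(\cA,M)=M\ot\cA^{\ot n}$ carries the coaction
\[
m\ot a^1\ot\dots\ot a^n\longmapsto\ssum m_{\lr0}\ot a^1_{\lr0}\ot\dots\ot a^n_{\lr0}\ot\pi\big(m_{\lr1}a^1_{\lr1}\cdots a^n_{\lr1}\big).
\]
The faces that multiply adjacent factors are colinear by the definition of a Hopf bimodule. The last face, which moves $a^n$ to the front, is colinear because also $\pi(hk)=\pi(kh)$. The algebra $\cZ_0$ acts by left multiplication on $M$. Its elements are central and coinvariant, so they commute with the differential and with the coaction. Thus, for injective $V$, the functor $C_\ast(\cA,-)\sq V$ takes Hopf bimodules to complexes of $\cZ_0$-modules, is exact and commutes with direct sums.

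On the subcomplex $C_\ast(\cB,M)$ the coaction involves only the factor $M$. Hence $C_\ast(\cB,M\sq V)=C_\ast(\cB,M)\sq V$, and for injective $V$ we get a $\cZ_0$-linear isomorphism
\begin{equation}\label{commute}
\HH_\ast(\cB,M\sq V)\cong\HH_\ast(\cB,M)\sq V,
\end{equation}
which is natural in $M$ and compatible with connecting maps.
\end{noname}

\begin{noname}\label{nn:UM}
For a Galois extension, the Ulbrich-Miyashita action on $\HH_0(\cB,M)=M/[\cB,M]$ is
\begin{equation}\label{UM}
h\cdot[m]=\ssum[\kappa^2(h)\,m\,\kappa^1(h)].
\end{equation}
In \cite{MS} the $\cH$-action on $\HH_\ast(\cB,M)$ is defined as the extension of \eqref{UM} that is natural in the Hopf bimodule $M$ and commutes with connecting maps. The $\cR$-action on $\HH_\ast(\cB,M\sq V)$ is defined by the same two requirements, starting from the action in degree zero given by \eqref{commute} and \eqref{UM}. We shall obtain both actions directly, and Lemma \ref{le:same} will show that they have these defining properties.
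\end{noname}

\section{The spectral sequence}

In this section $S^2=\Id$, the extension $\cB\subseteq\cA$ is $\cH$-Galois, and $\cA$ is flat as a left $\cB$-module. We fix an injective left $\cC$-comodule $V$.

For a Hopf bimodule $M$, the induced bimodule $M\ot_\cB\cA$ is a Hopf bimodule with respect to the diagonal coaction. We first describe it in another way. On $\wM:=M\ot\cH$ we put
\begin{align*}
a(m\ot h)a'&:=\ssum ama'_{\lr0}\ot ha'_{\lr1},\\
\rho(m\ot h)&:=\ssum (m_{\lr0}\ot h_{(2)})\ot m_{\lr1}S(h_{(1)})h_{(3)},\\
k\cdot(m\ot h)&:=m\ot kh\qquad(k\in\cH).
\end{align*}

\begin{lemma}\label{le:action}
\begin{enumerate}
\item The first two formulas make $\wM$ a Hopf bimodule, and
\[
\gamma:M\ot_\cB\cA\to\wM,\qquad\gamma(m\ot_\cB a)=\ssum ma_{\lr0}\ot a_{\lr1}
\]
is an isomorphism of Hopf bimodules. The map $\Id\ot\varepsilon:\wM\to M$ is a morphism of Hopf bimodules.
\item The elements of $\cH$ act on $\wM$ by morphisms of $\cA$-bimodules, and those of $\cR$ act by morphisms of Hopf bimodules.
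\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\gamma$ is $M\ot_\cA\beta$, so it is bijective. It clearly respects the left and right actions of $\cA$. It also respects the coactions, since
\begin{align*}
\rho\big(\gamma(m\ot_\cB a)\big)&=\ssum(m_{\lr0}a_{\lr0}\ot a_{\lr3})\ot m_{\lr1}a_{\lr1}S(a_{\lr2})a_{\lr4}\\
&=\ssum\gamma(m_{\lr0}\ot_\cB a_{\lr0})\ot m_{\lr1}a_{\lr1}.
\end{align*}
Thus the structure of $\wM$ is that of $M\ot_\cB\cA$, transported by $\gamma$. Under $\gamma$, the map $\Id\ot\varepsilon$ corresponds to $m\ot_\cB a\mapsto ma$, which is a morphism of Hopf bimodules.

(2) The first claim holds because left and right multiplications in $\cH$ commute. For $r\in\cR$, relation \eqref{ad} gives
\begin{align*}
\rho(m\ot rh)&=\ssum(m_{\lr0}\ot r_{(2)}h_{(2)})\ot m_{\lr1}S(h_{(1)})S(r_{(1)})r_{(3)}h_{(3)}\\
&=\ssum(m_{\lr0}\ot rh_{(2)})\ot m_{\lr1}S(h_{(1)})h_{(3)}.\qedhere
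\end{align*}
\end{proof}

The map $m\mapsto m\ot1$ from $M$ to $\wM$ is $\cB$-bilinear and $\cH$-colinear. Together with the inclusion $\cB\subseteq\cA$, it induces a natural morphism
\[
\iota:C_\ast(\cB,M)\longrightarrow C_\ast(\cA,\wM)
\]
of complexes of $\cC$-comodules and $\cZ_0$-modules.

\begin{lemma}\label{le:shapiro}
The morphism $\iota$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $\Lambda:=\cB\ot\cA^{op}$. Left $\Lambda$-modules are $(\cB,\cA)$-bimodules, and $M$ is a right $\Lambda$-module by $m\cdot(b\ot a)=amb$. Consider the bar resolutions
\[
P_n:=\cB^{\ot(n+1)}\ot\cA\ \subseteq\ Q_n:=\cA^{\ot(n+1)}\ot\cA
\]
of the left $\Lambda$-module $\cA$. Each $P_n$ is free over $\Lambda$. For every right $\Lambda$-module $Y$ we have $Y\ot_\Lambda Q_n\cong(Y\ot_\cB\cA)\ot\cA^{\ot n}$, so $Q_n$ is flat over $\Lambda$. The inclusion $P_\ast\subseteq Q_\ast$ is therefore a map of flat resolutions lifting the identity, and $M\ot_\Lambda P_\ast\to M\ot_\Lambda Q_\ast$ is a quasi-isomorphism. Now
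\[
m\ot_\Lambda(a^0\ot\dots\ot a^n\ot a)\longmapsto\gamma(am\ot_\cB a^0)\ot a^1\ot\dots\ot a^n
\]
identifies the complex $M\ot_\Lambda Q_\ast$ with $C_\ast(\cA,\wM)$. Similarly,
\[
m\ot_\Lambda(b^0\ot\dots\ot b^n\ot a)\longmapsto amb^0\ot b^1\ot\dots\ot b^n
\]
identifies $M\ot_\Lambda P_\ast$ with $C_\ast(\cB,M)$. Under these identifications our quasi-isomorphism is $\iota$.
\end{proof}

By Lemma \ref{le:action}~(2), $\cH$ acts on the complex $C_\ast(\cA,\wM)$, and the elements of $\cR$ act $\cC$-colinearly. We transport these actions through the isomorphisms
\begin{equation}\label{transport}
\HH_\ast(\cB,M)\cong\HH_\ast(\cA,\wM),\qquad\HH_\ast(\cB,M\sq V)\cong\HH_\ast(\cA,\wM)\sq V
\end{equation}
given by Lemma \ref{le:shapiro} and \eqref{commute}. The next lemma serves only to match our conventions with those of \cite{MS}.

\begin{lemma}\label{le:same}
The resulting actions of $\cH$ on $\HH_\ast(\cB,M)$ and of $\cR$ on $\HH_\ast(\cB,M\sq V)$ are the unique ones with the properties listed in \S\ref{nn:UM}.
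\end{lemma}

\begin{proof}
By the definition of $\kappa$, we have $m\ot h=\sum(m\kappa^1(h)\ot1)\kappa^2(h)$ in $\wM$. So in $\HH_0(\cA,\wM)=\wM/[\cA,\wM]$ we get
\[
h\cdot[m\ot1]=[m\ot h]=\ssum[\kappa^2(h)m\kappa^1(h)\ot1],
\]
which is \eqref{UM}. The functor $M\mapsto C_\ast(\cA,\wM)$ is exact with values in complexes of $\cH$-modules, and $\iota$ is natural. Hence both actions are natural and commute with connecting maps.

For uniqueness, let $M'$ be the kernel of the multiplication $\cA\ot M\to M$. This is a surjection of Hopf bimodules, for the outer actions and the diagonal coaction on $\cA\ot M$. The complex $C_\ast(\cB,\cA\ot M)$ is the bar complex computing $\Tor^\cB_\ast(M,\cA)$, so it is exact in positive degrees. Thus the connecting map $\HH_q(\cB,M)\to\HH_{q-1}(\cB,M')$ is injective for $q>0$, and it stays so after applying $(-)\sq V$. By induction on $q$, each action is determined by its part in degree zero.
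\end{proof}

\begin{theorem}\label{te:main}
Let $\cH$ be a Hopf algebra satisfying \eqref{hyp}, and let $\cB\subseteq\cA$ be an $\cH$-Galois extension such that $\cA$ is a flat left $\cB$-module. For every injective left $\cC$-comodule $V$ and every Hopf bimodule $M$ there is a first quadrant spectral sequence of $\cZ_0$-modules, natural in $M$,
\[
E^2_{p,q}=\Tor_p^{\cR}\big(\K,\HH_q(\cB,M\sq V)\big)\Longrightarrow \HH_{p+q}(\cA,M)\sq V.
\]
Its edge maps $E^2_{0,n}\to\HH_n(\cA,M)\sq V$ are induced by the inclusion $\cB\subseteq\cA$.
\end{theorem}

\begin{proof}
Choose a free resolution $F_\ast$ of the right $\cR$-module $\K$, with $F_0=\cR$ and augmentation $\varepsilon$. By \eqref{hyp}, the complex $F_\ast\ot_\cR\cH$ is exact in positive degrees, and its homology in degree zero is $\cH/\cR^+\cH=\cH/\cH^+$. So it is a resolution of $\K$, with augmentation $\varepsilon:\cH\to\K$. Tensoring it with $M$ over $\K$, we obtain an exact sequence
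\begin{equation}\label{res}
\cdots\longrightarrow F_2\ot_\cR\wM\longrightarrow F_1\ot_\cR\wM\longrightarrow F_0\ot_\cR\wM\xrightarrow{\ \Id\ot\varepsilon\ }M\longrightarrow0.
\end{equation}
Each $F_p\ot_\cR\wM$ is a direct sum of copies of $\wM$, and the differentials are matrices with entries in $\cR$. By Lemma \ref{le:action}, the sequence \eqref{res} consists of morphisms of Hopf bimodules. We can thus form the first quadrant double complex of $\cZ_0$-modules
\[
D_{p,q}:=C_q(\cA,F_p\ot_\cR\wM)\sq V\ \cong\ F_p\ot_\cR\big(C_q(\cA,\wM)\sq V\big).
\]
The isomorphism holds because $C_\ast(\cA,-)\sq V$ is $\K$-linear and commutes with direct sums.

We first take homology in the $p$-direction. The functor $C_q(\cA,-)\sq V$ is exact, so $D_{\ast,q}$ is a resolution of $C_q(\cA,M)\sq V$, by \eqref{res}. Hence the augmentation gives
\[
H_n(\mathrm{Tot}\,D)\cong H_n\big(C_\ast(\cA,M)\sq V\big)\cong\HH_n(\cA,M)\sq V.
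\]

We now take homology in the $q$-direction. Since $F_p$ is free and $V$ is injective, the corresponding spectral sequence \cite[Section 5.6]{We} has
\[
E^1_{p,q}\cong F_p\ot_\cR\big(\HH_q(\cA,\wM)\sq V\big)\cong F_p\ot_\cR\HH_q(\cB,M\sq V),
\]
by \eqref{transport} and Lemma \ref{le:same}. The differential $d^1$ is induced by that of $F_\ast$, so $E^2$ is as stated. The spectral sequence converges to $H_\ast(\mathrm{Tot}\,D)$, and all the maps above are $\cZ_0$-linear and natural in $M$.

Finally, the edge map comes from the augmentation $D_{0,\ast}\to C_\ast(\cA,M)\sq V$. Its composite with $\iota\sq V$ is induced by the inclusion $C_\ast(\cB,M)\subseteq C_\ast(\cA,M)$.
\end{proof}

\begin{remark}
The condition $S^2=\Id$ was used only to prove \eqref{ad}. In an arbitrary Hopf algebra, the elements $r$ with $\sum r_{(2)}\ot S(r_{(1)})r_{(3)}=r\ot1$ form a subalgebra. If $\cR$ is taken to be this subalgebra, the theorem and its proof remain valid with no hypothesis on the antipode.
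\end{remark}

\section{Semisimple Hopf algebras}

The following consequence is proved in \cite{MS} when $\cH$ is commutative, and when $\K$ has characteristic zero and $\cR^+\cH=\cH^+$. The trace argument in its proof is classical; compare \cite{LR}.

\begin{corollary}
Let $\cH$ be a finite-dimensional Hopf algebra such that $S^2=\Id$ and $\dim\cH\neq0$ in $\K$, and let $\cB\subseteq\cA$ be an $\cH$-Galois extension. For every Hopf bimodule $M$ and every left $\cC$-comodule $V$ there are isomorphisms of $\cZ_0$-modules
\[
\K\ot_\cR\HH_n(\cB,M\sq V)\cong\HH_n(\cA,M)\sq V.
\]
\end{corollary}

\begin{proof}
For $\varphi\in\cH^\ast$ and $h,x\in\cH$ put $T_\varphi(x):=\sum x_{(1)}\varphi(x_{(2)})$ and $L_h(x):=hx$. Define $\chi\in\cH$ by $\varphi(\chi)=\Tr(T_\varphi)$ for all $\varphi$. As $T_{\varphi\psi}=T_\varphi T_\psi$, the element $\chi$ is cocommutative, and $\varepsilon(\chi)=\dim\cH$. The operator $x\mapsto\sum x_{(1)}\varphi(hx_{(2)})$ equals $\sum L_{S(h_{(1)})}T_\varphi L_{h_{(2)}}$. Taking traces and using $\sum h_{(2)}S(h_{(1)})=\varepsilon(h)1$, we get $h\chi=\varepsilon(h)\chi$. The same argument for $\cH^{op}$ gives $\chi h=\varepsilon(h)\chi$. For $\cH^\ast$ it gives an integral on $\cH$ that does not vanish at $1$, so $\cH$ is cosemisimple by the dual Maschke theorem \cite[2.4.6]{Mo}.

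Now $e:=\chi/\dim\cH$ is an idempotent of $\cR$. The right $\cR$-module $\K\cong e\cR$ is projective and $\K\ot_\cR\cH\cong e\cH=\K e$, so \eqref{hyp} holds. A Galois extension over a finite-dimensional Hopf algebra is projective on both sides \cite[\S1]{KT}. Hence Theorem \ref{te:main} applies to the comodule $\cC$, and the spectral sequence collapses. Its edge map is an isomorphism $e\cdot\HH_n(\cB,M)\cong\HH_n(\cA,M)$. It is $\cC$-colinear, being induced by $\cB\subseteq\cA$. Since $e$ acts colinearly, we deduce that
\[
e\cdot\big(\HH_n(\cB,M)\sq V\big)\cong\HH_n(\cA,M)\sq V
\]
for any $V$. Finally, $C_\ast(\cB,M)$ is a complex of $\cH$-comodules, which splits because $\cH$ is cosemisimple. Therefore \eqref{commute} holds for any $V$. It defines the $\cR$-action on $\HH_n(\cB,M\sq V)$ and identifies the left-hand side above with $\K\ot_\cR\HH_n(\cB,M\sq V)$.
\end{proof}

\end{document}
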